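\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Fr}{{\rm Fr}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
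\DeclareMathOperator{\Spa}{Spa}

\begin{document}

\title{Semipositivity and nonvanishing\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a version of the Fujita--Kawamata semipositivity theorem for generically
smooth fibrations in characteristic $p$ that lift to the Witt vectors and have
relative dimension less than $p-1$. The singular fibres are arbitrary, and the
method also covers mildly ramified liftings. The conclusion is not only numerical:
the determinant of every quotient of $R^jf_*\omega_{X/Y}$ has a power with a
non-zero section. In relative dimension $p$ even the numerical statement fails.
We prove the same kind of nonvanishing for semistable logarithmic Higgs bundles of
rank at most $p$ with vanishing discriminant on varieties over $\bar\FF_p$ that lift
modulo $p^2$. Its analogue over the complex numbers is false.
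\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$ and let $f:X\to Y$ be
a surjective morphism of smooth projective $k$-varieties. We say that $f$
\emph{lifts to $W(k)$} if it is the special fibre of a morphism of smooth projective
$W(k)$-schemes. We call a line bundle \emph{$\QQ$-effective} if some positive power
of it has a non-zero section.

Our first aim is the following theorem.

\begin{Theorem}\label{main}
Assume that $f$ lifts to $W(k)$ and that its generic fibre is smooth of dimension
$d$. If $d-j<p-1$ then the determinant of every quotient of $R^jf_*\omega_{X/Y}$ is
$\QQ$-effective.
\end{Theorem}

If $Y$ is a curve and $j=0$, this says that $f_*\omega_{X/Y}$ has no quotients of
negative degree, which over the complex numbers is Fujita's theorem \cite{Fu} (see
also \cite{Gr} and \cite{Ka}). In any dimension it shows that the determinant of a
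quotient has non-negative degree on every curve not contained in a certain divisor,
whether or not the curve lifts.

Nothing is assumed about the degenerate fibres. This matters because semistable
reduction is not available in characteristic $p$, and a semistable model of a lifting
need not have semistable reduction modulo $p$. In fact the total space can be
singular, and the lifting can be ramified. Let $R$ be a complete discrete valuation
ring of characteristic zero with residue field $k$ and absolute ramification index
$e$.

\begin{Theorem}\label{general}
Let $\cY$ be a smooth projective $R$-scheme with connected special fibre $Y$, and let
$\tilde f:\cX\to\cY$ be a proper morphism with special fibre $f:X\to Y$. Assume that
$\tilde f$ is smooth over the generic point of $Y$. If $e>1$, assume also that the
Hodge--de Rham spectral sequence of the generic fibre of $f$ degenerates. If
$$ei<p-1,$$
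then $(\det G)^{-1}$ is $\QQ$-effective for every subsheaf $G$ of
$(R^if_*\cO_X)/{\rm torsion}$.
\end{Theorem}

Some bound on the dimension is necessary, even for the best behaved families.

\begin{Theorem}\label{counter}
For every prime $p$ there is a semistable fibration $f:X\to Y$ of relative dimension
$p$ over a curve, which lifts to $W(k)$ and for which $f_*\omega_{X/Y}$ has a quotient
of negative degree.
\end{Theorem}

The construction also gives liftable semistable families of curves whose Hodge bundle
is not nef. So the conclusion of Theorem \ref{main} cannot be replaced by nefness. We
do not know whether Theorem \ref{main} holds for $d-j=p-1$, or whether a lifting
modulo $p^2$ is enough when the singular fibres are arbitrary.

\medskip

Our second aim is to show that nonvanishing is a general property of Higgs bundles in
positive characteristic. Here a lifting modulo $p^2$ suffices.

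\begin{Theorem}\label{Higgs}
Let $X$ be a smooth projective variety of dimension $n$ over $k=\bar\FF_p$, with an
ample divisor $H$ and a simple normal crossing divisor $D$. Assume that $(X,D)$ lifts
to $W_2(k)$. Let $(E,\theta)$ be a slope $H$-semistable logarithmic Higgs bundle of
rank $r\le p$ with $\Delta(E)H^{n-2}=0$. Then for every Higgs subsheaf $G\subset E$ of
rank $s$ the line bundle
$$(\det E)^{s}\otimes(\det G)^{-r}$$
is $\QQ$-effective.
\end{Theorem}

Semistability says only that this line bundle has non-negative degree. The theorem
has no analogue in characteristic zero, even up to numerical equivalence (see Remark
\ref{Hilbert}). It gives the following partial answer to Keel's question \cite{Ke}
whether a strictly nef line bundle on a smooth projective surface over $\bar\FF_p$ is
ample.

\begin{Corollary}\label{Keel}
Let $(X,D)$ be as in Theorem \ref{Higgs}. Then every nef line bundle
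$L\subset\Omega_X(\log D)$ is $\QQ$-effective. If $X$ is a surface, then any such $L$,
and any line bundle arising as in Theorem \ref{Higgs}, is ample as soon as it is
strictly nef.
\end{Corollary}

Both methods apply to the relative canonical divisor itself.

\begin{Corollary}\label{Iitaka}
Let $f:X\to Y$ be a surjective morphism of smooth projective $k$-varieties whose
generic fibre $F$ is smooth and geometrically connected of dimension $d$, with
$H^0(F,\omega_F)\ne0$. Assume one of the following:
\begin{enumerate}
\item $f$ lifts to $W(k)$ and $d<p-1$,
\item $f$ is semistable, it lifts to a semistable morphism over $W_2(k)$, and
$d+\dim Y<p$.
\end{enumerate}
Then $\omega_{X/Y}$ is $\QQ$-effective. In particular $\kappa(X)\ge\kappa(Y)$, and
Iitaka's inequality $\kappa(X)\ge\kappa(F)+\kappa(Y)$ holds if $\kappa(F)=0$ or if $Y$
is of general type.
\end{Corollary}

Let us compare these statements with earlier work. Moret-Bailly's families \cite{MB}
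show that semipositivity fails in characteristic $p$ without further assumptions.
Patakfalvi \cite{Pa1} and Ejiri \cite{Ej} proved it for high pluricanonical direct
images under positivity and Frobenius conditions on the fibres. The results closest to
ours are those of Langer \cite{La}, which build on \cite{OV} and \cite{LSZ}. He proved
that if $f$ is semistable, lifts to $W_2(k)$ as a semistable morphism, and
$d+\dim Y<p$, then $R^jf_*\omega_{X/Y}$ has no quotients of negative degree on suitably
liftable curves. He proved a similar statement for duals of kernels of Higgs fields.
These results are numerical, and the geometric one needs semistable degenerations and
an unramified base.

Iitaka's inequality is false in general in positive characteristic \cite{CEKZ}.
Patakfalvi \cite{Pa2} proved it over a base of general type when the Hasse--Witt matrix
of $F$ is not nilpotent. Corollary \ref{Iitaka} puts no condition on this matrix. In
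characteristic zero a proof of the inequality has recently been announced \cite{OA}.

\medskip

Our sections are generalized Hasse invariants. On stacks of $G$-zips such sections were
studied in \cite{GK} and \cite{IK}, but their pull-backs to a given variety can vanish
identically. For Theorem \ref{general} we pair coherent cohomology classes with \'etale
classes of the lifting and keep the leading term of the result. It is non-zero by an
estimate coming from \cite{BMS}. It has no poles along the degenerate fibres by the
maximum principle. Using Hodge--Tate periods in place of Hasse invariants is an idea of
Scholze \cite{Sc3}, and the use of the primitive comparison theorem on ramified covers
follows Bhatt \cite{Bh}.

For Theorem \ref{Higgs} we follow a subsheaf along a Higgs--de Rham sequence, as in the
proofs of semistability in \cite{OV}, \cite{SXZ} and \cite{LSZ}. The section comes from
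a linear relation between the iterates. When $\theta=0$ and $E$ is strongly semistable
with vanishing Chern classes, the theorem follows from the work of Lange and Stuhler
\cite{LS}.

\medskip

The paper is arranged as follows. Section 1 contains the facts we need from $p$-adic
Hodge theory and from the theory of Higgs--de Rham sequences. In Section 2 we prove
Theorem \ref{general} and in Section 3 we prove Theorem \ref{Higgs}. These two sections
are independent. In Section 4 we deduce the remaining statements and construct the
example of Theorem \ref{counter}.

\subsection*{Notation}

We write $\Fr$ for the absolute Frobenius morphism. For a sheaf $E$ of rank $r$ we set
$\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$. On a curve the condition $\Delta(E)H^{n-2}=0$ is
empty. First Chern classes are taken in the Picard group. A $\QQ$-divisor is
$\QQ$-effective if it is $\QQ$-linearly equivalent to an effective one.

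We fix a uniformizer $\pi$ of $R$, a completed algebraic closure $C$ of the fraction
field of $R$, and a primitive $p$-th root of unity $\zeta\in C$. Almost mathematics
refers to the maximal ideal $\mathfrak m_C$ of $\cO_C$. Sheaves on adic spaces are taken
in the \'etale topology. On a vector space with a basis over a non-archimedean field,
$|\cdot|$ is the maximum norm.

\section{Preliminaries}

\subsection{The sheaf $\cO^+/\pi$}

We use the relative form of the primitive comparison theorem. Note that it does not
require smoothness.

\begin{Theorem}\label{primitive}
Let $h:S\to T$ be a proper morphism of schemes of finite type over $C$. Then for all
$i$ the natural map
$$(R^ih_*\FF_p)^{\ad}\otimes\cO^+/\pi\to R^ih^{\ad}_*(\cO^+/\pi)$$
is an almost isomorphism of sheaves on $T^{\ad}$.
\end{Theorem}

\begin{proof}
With $p$ in place of $\pi$ this is \cite[Theorem 3.13]{Sc2}, combined with
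\cite[Theorem 3.7.2]{Hu}. The sheaf $\cO^+/\pi$ has a right resolution by copies of
$\cO^+/p$, whose differentials are alternately $\pi$ and $p/\pi$. This gives the
statement for $\pi$.
\end{proof}

\begin{Lemma}\label{lift}
Let $Z$ be an affinoid rigid space over $C$, let $h\in H^0(Z,\cO^+/\pi)$ and let
$\epsilon\in\mathfrak m_C$. Then there is a finite \'etale surjection $Z'\to Z$ such
that the pull-back of $\epsilon h$ is the class of an element of $\cO^+(Z')$.
\end{Lemma}

\begin{proof}
We can assume that $Z$ is connected. The limit $Z_\infty$ of its pointed connected
finite \'etale covers $Z'$ is affinoid perfectoid (see \cite[Lemma 10.1.6]{SW} or the
proof of \cite[Proposition 4.8]{Sc1}). By \cite[Lemma 4.10]{Sc1} the map
$\cO^+(Z_\infty)/\pi\to H^0(Z_\infty,\cO^+/\pi)$ is an almost isomorphism. By
\cite[Lemma 3.16]{Sc1} both sides are the direct limits of the corresponding groups
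for the covers $Z'$.
\end{proof}

\subsection{The Hodge--Tate map modulo $\pi$}

The bound in Theorem \ref{general} comes from the following estimate.

\begin{Proposition}\label{estimate}
Let $R\subset R'$ be an extension of complete discrete valuation rings such that $\pi$
is a uniformizer of $R'$ and $k'=R'/\pi$ is perfect. Let $\Omega$ be a complete
algebraically closed extension of the fraction field of $R'$. Let $\cF$ be a smooth
proper $R'$-scheme with special fibre $F$. Assume either that $e=1$ and $i<p$, or that
the Hodge--de Rham spectral sequence of $F$ degenerates. Then the kernel of the natural
map
$$H^i(F,\cO_F)\otimes_{k'}\cO_\Omega/\pi\to H^i(\cF_\Omega^{\ad},\cO^+/\pi)$$
is killed by $(\zeta-1)^i$.
\end{Proposition}

\begin{proof}
Let $\nu$ be the projection from the pro-\'etale site of $\cF_\Omega^{\ad}$ to the
formal completion of $\cF_{\cO_\Omega}$. Set $P=R\nu_*\hat\cO^+$ and
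$Q=L\eta_{\zeta-1}P$. There is a natural map $Q\to P$, and $\cH^0(Q)=\cH^0(P)=\cO$ (see
\cite[Lemma 6.10 and Theorem 8.3]{BMS}). The map in the statement is obtained by applying
$H^i$ to
$$\cO/\pi\xrightarrow{\ a\ }(\tau^{\le i}Q)/\pi\xrightarrow{\ b\ }(\tau^{\le i}P)/\pi
\xrightarrow{\ c\ }P/\pi,$$
where the quotients are derived.

The cone of $c$ lies in degrees $\ge i$, so $H^i(c)$ is injective. By
\cite[Lemma 6.9]{BMS} there is a map $\tau^{\le i}P\to\tau^{\le i}Q$ whose composition
with $\tau^{\le i}Q\to\tau^{\le i}P$ is multiplication by $(\zeta-1)^i$. Hence
$(\zeta-1)^i$ kills the kernel of $H^i(b)$. It remains to show that
$H^i(\cO/\pi)\to H^i(Q/\pi)$ is injective.

By \cite[Theorem 9.2]{BMS} and \cite[Theorem 17.2]{BS}, $Q$ is the Hodge--Tate complex
of $\cF_{\cO_\Omega}$ relative to the prism $A_{\inf}$. The Breuil--Kisin prism of
$(R',\pi)$ maps both to $A_{\inf}$ and to $(W(k'),(p))$. Base change and the de Rham
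comparison for prismatic cohomology \cite[Theorem 1.8]{BS} therefore identify our map,
up to a Frobenius twist of $k'$, with the scalar extension along $k'\to\cO_\Omega/\pi$
of the edge map
$$H^i(F^{(p)},\cO)\to H^i_{dR}(F/k')$$
of the conjugate spectral sequence. If the Hodge--de Rham spectral sequence degenerates,
then so does the conjugate one, by counting dimensions, and the edge map is injective.
If $e=1$ then $F$ lifts to $W_2(k')$, and the edge map is injective for $i<p$ by
\cite[Th\'eor\`eme 2.1]{DI}.
\end{proof}

\subsection{Higgs--de Rham sequences}\label{flows}

Let $X$ be a smooth $k$-variety with a simple normal crossing divisor $D$, and fix a
lifting of $(X,D)$ to $W_2(k)$. The inverse Cartier transform $C^{-1}$ of \cite{OV}
takes a logarithmic Higgs bundle $(E,\theta)$, nilpotent of level $\le p-1$, to a bundle
$V$ with an integrable logarithmic connection. We use its local description (see
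\cite[Section 5]{La}).

On an open set with a logarithmic lifting of Frobenius we have $V=\Fr^*E$, and the
connection is the canonical one plus a contraction of $\Fr^*\theta$. Two such
identifications differ by
\begin{equation}\label{glue}
\sum_{j=0}^{p-1}\frac{h^j}{j!},
\end{equation}
where $h$ is the contraction of $\Fr^*\theta$ with a section of $\Fr^*T_X(-\log D)$.

In this paper a \emph{Higgs--de Rham sequence} is a sequence of such Higgs bundles
$E_0,E_1,\dots$, in which $E_{j+1}$ is the associated graded of $C^{-1}(E_j)$ for a
Griffiths transverse filtration by subbundles. Since (\ref{glue}) is unipotent, we have
$\det E_{j+1}\simeq(\det E_j)^p$.

The next statement is a twisted logarithmic form of the preperiodicity theorem of
\cite{LSZ}. It follows from Langer's results.

\begin{Proposition}\label{periodic}
In the situation of Theorem \ref{Higgs}, assume that $(E,\theta)$ is a system of
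logarithmic Hodge bundles. Then there is a Higgs--de Rham sequence with $E_0=E$ such
that $E_{a+m}\simeq E_a\otimes\cO_X(A)$ as Higgs bundles, for some $a\ge0$, $m\ge1$ and
some divisor $A$.
\end{Proposition}

\begin{proof}
By \cite[Theorem 1.5]{La} there is a canonical sequence of semistable systems $E_j$
starting with $E$. They are locally free and satisfy $\Delta(E_j)H^{n-2}=0$, by
\cite[Theorem 2.2 and its proof]{La}. After tensoring each $E_j$ with a suitable power of
$\det E$, its first Chern class is $t\,c_1(E)$ with $0\le t<r$. These twists form a
bounded family by \cite[Theorem 1.2]{La}.

The sequence is canonical, so all its terms descend to a finite field over which $H$,
$(E,\theta)$ and the lifting are defined. A bounded family contains only finitely many
isomorphism classes of Higgs bundles defined over a given finite field. So two of the
twists are isomorphic.
\end{proof}

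\section{Nonvanishing for liftable fibrations}

In this section we prove Theorem \ref{general} and we keep its notation. Let $\eta$ be
the generic point of $Y$, let $K=k(Y)$, and let $F$ be the fibre of $f$ over $\eta$.

\subsection{Leading terms of minors}

For non-zero vectors $w,w'$ over a non-archimedean field we write $w\approx w'$ if
$|w-w'|<|w|$. This is an equivalence relation. Our period matrices will be defined only
modulo $\pi$, and their maximal minors may well vanish modulo $\pi$. The next lemma
shows that these minors still have a well-defined leading term.

\begin{Lemma}\label{minors}
Let $\Omega$ be a non-archimedean field containing $R$, and let $\tau\in\cO_\Omega$
satisfy $|\tau|>|\pi|$. Let $M:\cO_\Omega^s\to\cO_\Omega^b$ be a linear map such that the
kernel of $M$ modulo $\pi$ is killed by $\tau$. Then $\bigwedge^sM\ne0$, and
$\bigwedge^sM'\approx\bigwedge^sM$ for every $M'\equiv M$ modulo $\pi$.
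\end{Lemma}

\begin{proof}
After changing both bases we can assume that the $j$-th column of $M$ is $t_je_j$ (zero
if $j>b$). If $\pi$ divided $t_j$, then the $j$-th basis vector would lie in the kernel
modulo $\pi$, so $\pi$ would divide $\tau$. Hence $|t_j|>|\pi|$ for all $j$. The $j$-th
column of $M'$ is then $t_j(e_j+v_j)$ with $|v_j|<1$, which proves the lemma.
\end{proof}

\subsection{Periods modulo $\pi$}

For a non-empty affine open subset $U\subset Y$, let $A_U$ be the ring of functions on
the corresponding open subset of the formal completion of $\cY_{\cO_C}$. Then
$$]U[\;=\Spa(A_U[1/p],A_U)$$
is a smooth connected affinoid in $\cY_C^{\ad}$. Since $A_U/\mathfrak m_CA_U=\cO(U)$ is a
domain, the supremum norm on $A_U[1/p]$ is multiplicative and its unit ball is $A_U$.
This norm defines a point $\xi\in\cY_C^{\ad}$, which does not depend on $U$ and lies over
the generic point of $\cY_C$.

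Let $\Omega$ be a completed algebraic closure of the completed residue field of $\xi$.
Then $|\Omega^*|=|C^*|$, and the residue field of $\Omega$ is an algebraic closure
$\bar K$ of $K$. We have a local homomorphism $\cO_{\cY,\eta}\to\cO_\Omega$, which makes
$\cO_\Omega/\pi$ a $K$-algebra.

Since $ei<p-1$, we have $|\zeta-1|^i>|\pi|$. So we can fix
$\epsilon\in\mathfrak m_C$ such that
$$\tau=\epsilon^2(\zeta-1)^i\qquad\text{satisfies}\qquad|\tau|>|\pi|.$$

The constructible sheaf $\cH=R^i\tilde f_{C*}\FF_p$ becomes constant on a connected finite
\'etale cover $Z^\circ$ of a dense open subset of $\cY_C$. Let $T$ be its fibre there, and
fix a basis of $T$. Let $g:Z\to\cY_C$ be the normalization of $\cY_C$ in $Z^\circ$, and let
$\jmath:Z^\circ\to Z$ be the inclusion. As $Z$ is normal, $\jmath_*T$ is the constant sheaf
$T$. So on the whole of $Z$ we have a map
\begin{equation}\label{constant}
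g^*\cH\to\jmath_*\jmath^*g^*\cH=T,
\end{equation}
which is an isomorphism over $Z^\circ$. This is all we need to know about the degenerate
fibres.

By Theorem \ref{primitive} there is an $\cO^+$-linear map
$$\beta:R^i\tilde f^{\ad}_{C*}(\cO^+/\pi)\to\cH^{\ad}\otimes\cO^+/\pi$$
whose compositions with the comparison map are multiplication by $\epsilon$. Since
$\cO_X=\cO_\cX/\pi$, pulling back along the specialization map gives
$$H^i(f^{-1}U,\cO_X)\to H^0\bigl(\,]U[\,,R^i\tilde f^{\ad}_{C*}(\cO^+/\pi)\bigr).$$
We compose this with $\epsilon\beta$, pull back to the affinoid $Z_U=g^{-1}(]U[)$ and
apply (\ref{constant}). We obtain $\cO(U)$-linear maps
$$\iota_U:H^i(f^{-1}U,\cO_X)\to T\otimes_{\FF_p}H^0(Z_U,\cO^+/\pi),$$
compatible with shrinking $U$.

Let $\Sigma$ be the finite set of $\Omega$-points of $Z$ lying over the $\Omega$-point
$\xi$. They all lie in $Z^\circ$ and in every $Z_U$. Evaluating at $z\in\Sigma$ and
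passing to the limit over $U$, we get a linear map
$$\iota_z:H^i(F,\cO_F)\otimes_K\cO_\Omega/\pi\to T\otimes_{\FF_p}\cO_\Omega/\pi.$$

\begin{Lemma}\label{kernel}
The kernel of $\iota_z$ is killed by $\tau$.
\end{Lemma}

\begin{proof}
The point $z$ identifies $T$ with $H^i(\cX_\Omega,\FF_p)$, where $\cX_\Omega$ is the fibre
of $\tilde f$ over $\xi$. By construction, the composition of $\iota_z$ with
$T\otimes\cO_\Omega/\pi\to H^i(\cX_\Omega^{\ad},\cO^+/\pi)$ is $\epsilon^2$ times the
natural map
$$H^i(F,\cO_F)\otimes_K\cO_\Omega/\pi\to H^i(\cX_\Omega^{\ad},\cO^+/\pi).$$
Lift a $p$-basis of $K$ to $\cO_{\cY,\eta}$, adjoin compatible $p$-power roots of these
lifts inside $\cO_\Omega$, and complete. The result is a complete discrete valuation ring
$R'$ with uniformizer $\pi$, whose residue field is the perfect closure of $K$. The scheme
$\cX\times_\cY\Spec R'$ is smooth and proper over $R'$. By Proposition \ref{estimate} the
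kernel of the natural map is killed by $(\zeta-1)^i$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Let $s\ge1$ be the rank of $G$. Its generic fibre $G_\eta$ is a subspace of
$H^i(F,\cO_F)$.

\medskip
\emph{Step 1. Construction of the invariant.}
Let $\alpha=(\alpha_1,\dots,\alpha_s)$ be a basis of $G_\eta$ and let $z\in\Sigma$. Lift
the vectors $\iota_z(\alpha_j)$ to $T\otimes\cO_\Omega/p$ and then, using the basis of $T$,
to vectors in $\cO_\Omega^b$, where $b=\dim T$. Let
$$\delta_z(\alpha)\in{\textstyle\bigwedge^s}\Omega^b$$
be their exterior product. By Lemmas \ref{minors} and \ref{kernel} it is non-zero, and up
to $\approx$ it does not depend on the lifts. If we change the basis by a matrix in
$GL_s(K)$, then $\delta_z(\alpha)$ is multiplied by the determinant of a lift of this
matrix to $\cO_{\cY,\eta}$. This determinant is a unit. So the number
$$\rho=\max_{z\in\Sigma}|\delta_z(\alpha)|$$
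does not depend on $\alpha$.

Choose $z_0\in\Sigma$ and a coordinate $\gamma$ on $\bigwedge^s\Omega^b$ with
$|\gamma(\delta_{z_0}(\alpha))|=\rho$. Choose also $\lambda\in C$ with $|\lambda|=\rho$.
We define
$$c(\alpha)\in\bar K^*$$
as the residue class of $\gamma(\delta_{z_0}(\alpha))/\lambda$. It is well defined, and
\begin{equation}\label{transform}
c(\alpha u)=\det u\cdot c(\alpha)\qquad\text{for }u\in GL_s(K).
\end{equation}

\medskip
\emph{Step 2. If all $\alpha_j$ come from $H^i(f^{-1}U,\cO_X)$, then $c(\alpha)$ is
integral over $\cO(U)$.}
The definition of $\iota_U$ contains a factor $\epsilon$. So by Lemma \ref{lift} there is
a finite \'etale surjection $Z'\to Z_U$ on which the matrix with columns
$\iota_U(\alpha_j)$ lifts to a matrix $M$ with entries in $\cO^+(Z')$. Set
$$h=\lambda^{-1}\gamma\bigl({\textstyle\bigwedge^s}M\bigr)\in\cO(Z').$$
Let $z'$ be an $\Omega$-point of $Z'$ over $\xi$, with image $z\in\Sigma$. Then
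$\bigwedge^sM(z')\approx\delta_z(\alpha)$. Hence $|h(z')|\le1$. If $z=z_0$, then the
residue class of $h(z')$ is $c(\alpha)$.

The affinoid $Z'$ is normal, and each of its components is finite and surjective over
$]U[$. The ring $A_U[1/p]$ is a normal domain. So the characteristic polynomial $\chi$ of
$h$ over its fraction field has coefficients in $A_U[1/p]$. The roots of $\chi$ in
$\Omega$ are the numbers $h(z')$. Therefore the coefficients of $\chi$ have absolute value
at most $1$ at $\xi$, which means that they lie in $A_U$. Reducing $\chi$ modulo
$\mathfrak m_C$, we get a monic polynomial over $\cO(U)$ with root $c(\alpha)$.

\medskip
\emph{Step 3. The section.}
By (\ref{transform}) the field $K'=K(c(\alpha))$ does not depend on $\alpha$. Let
$N=[K':K]$. The formula
$$(\alpha_1\wedge\dots\wedge\alpha_s)^{\otimes N}\mapsto\Nm_{K'/K}c(\alpha)$$
defines a non-zero rational section of $(\det G)^{-N}$. Let $y\in Y$ be a point of
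codimension $1$. The module $G_y$ is free, and a basis $\alpha$ of it comes from
$H^i(f^{-1}U,\cO_X)$ for some affine neighbourhood $U$ of $y$. By Step 2 the norm of
$c(\alpha)$ lies in $\cO(U)$. So our section is regular in codimension $1$, and hence
everywhere. \qed

\section{Nonvanishing for Higgs bundles}

In this section $(X,D)$ is as in Subsection \ref{flows} and $K=k(X)$.

\subsection{A lemma on linear relations}

Let $q$ be a power of $p$. By a \emph{relation} between vectors $\sigma_j$ we mean an
equality $\sum_{j\in S}a_j\sigma_j=0$, where $S$ is finite and non-empty and all
$a_j\in K$ are non-zero.

\begin{Lemma}\label{relations}
Let $\sigma_0,\sigma_1,\dots$ be non-zero vectors in a $K$-vector space $W$ of finite
dimension $w$. Assume that for every relation $\sum_{j\in S}a_j\sigma_j=0$ there is a
non-empty subset $S'\subset S$ with
$$\sum_{j\in S'}a_j^q\sigma_{j+1}=0.$$
Then there exist $c\in\bar K^*$ with $[K(c):K]<q^w$ and a $K$-linear map
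$\ell:W\to\bar K$ such that $\ell(\sigma_j)=c^{q^j}$ for all $j\gg0$.
\end{Lemma}

\begin{proof}
Choose a relation for which $t=\max S-\min S$ is minimal, and among these one for which
$S$ has the fewest elements. Since the vectors are non-zero, $t\ge1$. Minimality forces
$S'=S$, and the new relation is minimal in the same sense. By induction
\begin{equation}\label{recursion}
\sum_{j\in S}a_j^{q^n}\sigma_{j+n}=0\qquad\text{for all }n\ge0.
\end{equation}
Let $u=\min S$. By minimality of $t$ the vectors $\sigma_u,\dots,\sigma_{u+t-1}$ are
linearly independent. The polynomial $\sum_{j\in S}a_jx^{q^j}$ has at least two terms, so
it has a root $c\in\bar K^*$. Choose $\ell$ with $\ell(\sigma_j)=c^{q^j}$ for
$u\le j<u+t$. The sequence $c^{q^j}$ also satisfies (\ref{recursion}), so
$\ell(\sigma_j)=c^{q^j}$ for all $j\ge u$.

To bound the degree, take a relation $\sum b_j\sigma_j=0$ between
$\sigma_0,\dots,\sigma_w$. Apply the assumption $u$ times and then apply $\ell$. We get
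$(\sum_{j\in S''}b_jc^{q^j})^{q^u}=0$ for a non-empty set $S''$ of indices with
$b_j\ne0$. After dividing by $c$, we see that $c$ satisfies a non-trivial equation of
degree less than $q^w$.
\end{proof}

\subsection{Iterating a Higgs subsheaf}

Let $E$ be a logarithmic Higgs bundle with generic fibre $E_K$. We call a non-zero vector
$\sigma\in\bigwedge^sE_K$ \emph{invariant} if it spans $\bigwedge^sW$ for some
$\theta$-invariant subspace $W\subset E_K$ of dimension $s$. For a prime divisor $y$ we
write $\ord_y\sigma$ for the order of $\sigma$ along $y$ as a rational section of
$\bigwedge^sE$, and we set $\Div\sigma=\sum_y\ord_y(\sigma)\,y$. If $G\subset E$ is a
subsheaf with generic fibre $W$, then $\Div\sigma$ represents the first Chern class of
the saturation of $G$. In particular $\Div\sigma-c_1(G)$ is the class of an effective
divisor.

\begin{Lemma}\label{step}
Let $E$ and $E'$ be consecutive terms of a Higgs--de Rham sequence. There is a map
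$\sigma\mapsto\sigma'$ from invariant vectors in $\bigwedge^sE_K$ to invariant vectors in
$\bigwedge^sE'_K$ with the following properties:
\begin{enumerate}
\item $\Div\sigma'\ge p\Div\sigma$,
\item for every relation $\sum_{j\in S}a_j\sigma_j=0$ between invariant vectors there is
a non-empty $S'\subset S$ with $\sum_{j\in S'}a_j^p\sigma_j'=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V=C^{-1}(E)$ and let $\sigma$ span $\bigwedge^sW$. The maps (\ref{glue}) preserve
$\Fr^*W$ and are unipotent on it, so they fix $\Fr^*\sigma$. Hence $\Fr^*W$ and
$\Fr^*\sigma$ define a subspace $W^\sharp\subset V_K$ and a generator $\sigma^\sharp$ of
$\bigwedge^sW^\sharp$, independent of the local lifting of Frobenius. The subspace
$W^\sharp$ is preserved by the connection. Using a lifting near each prime divisor, we
see that $\Div\sigma^\sharp=p\Div\sigma$.

The filtration of $V$ induces a decreasing filtration $\Fil^\bullet$ of $\bigwedge^sV$ by
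subbundles, with associated graded $\bigwedge^sE'$. Let $l(\sigma)$ be the largest $l$
with $\sigma^\sharp\in\Fil^l_K$, and let $\sigma'$ be the class of $\sigma^\sharp$ in
$\Gr^{l(\sigma)}_K$. Then (1) is clear. Choosing a basis of $W^\sharp$ adapted to the
induced filtration, we see that $\sigma'$ spans $\bigwedge^s\Gr W^\sharp$. The subspace
$\Gr W^\sharp\subset E'_K$ is preserved by the Higgs field, so $\sigma'$ is invariant.

Given a relation as in (2), we compute with a single lifting of Frobenius and get
$\sum_{j\in S}a_j^p\sigma_j^\sharp=0$. Let $l$ be the least of the numbers $l(\sigma_j)$,
and let $S'$ be the set of indices where it is attained. Reducing modulo $\Fil^{l+1}$
gives (2).
\end{proof}

The next proposition holds over any algebraically closed $k$ and in any rank.

\begin{Proposition}\label{nonvanishing}
Let $E_0,\dots,E_m$ be a Higgs--de Rham sequence of rank $r$ with $m\ge1$ and
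$E_m\simeq E_0\otimes\cO_X(A)$, and set $q=p^m$. Then for every Higgs subsheaf
$G\subset E_0$ of rank $s$ the $\QQ$-divisor class
$$\frac{s}{q-1}A-c_1(G)$$
is $\QQ$-effective. If $A=0$, then $(\det G)^{-N}$ has a non-zero section for some
$0<N<q^{\binom rs}$.
\end{Proposition}

\begin{proof}
The given isomorphism identifies the generic fibres of $E_m$ and $E_0$. Let $\sigma_0$
span $\bigwedge^sG_K$. Define $\sigma_{j+1}\in\bigwedge^s(E_0)_K$ by applying Lemma
\ref{step} $m$ times to $\sigma_j$. By part (2) of that lemma, this sequence satisfies
the assumption of Lemma \ref{relations}. Let $c$ and $\ell$ be as there.

We compute all divisors in $\bigwedge^sE_0$. By part (1),
$\Div\sigma_{j+1}\ge q\Div\sigma_j-sA$. With $B=\frac s{q-1}A$ this gives
$$\Div\sigma_j-B\ge q^j(\Div\sigma_0-B).$$
Let $y$ be a prime divisor, and let $v$ be any extension of $\ord_y$ to $\bar K$. Since
$\ell$ is linear, $v(\ell(\sigma))-\ord_y\sigma$ is bounded below as $\sigma$ varies.
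Hence for $j\gg0$
$$q^jv(c)=v(\ell(\sigma_j))\ge q^j\ord_y(\Div\sigma_0-B)-{\rm const}.$$
It follows that $v(c)\ge\ord_y(\Div\sigma_0-B)$. Let $N=[K(c):K]$. As $y$ and $v$ were
arbitrary, we obtain
$$\Div(\Nm_{K(c)/K}c)+N(B-\Div\sigma_0)\ge0.$$
Since $\Div\sigma_0-c_1(G)$ is effective, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{Higgs}}

By \cite[Theorem 1.3]{La}, $(E,\theta)$ has a Griffiths transverse filtration whose
associated graded is a semistable system of logarithmic Hodge sheaves. This system has
the same Chern classes as $E$, so it is locally free by \cite[Theorem 2.2]{La}. The
associated graded of $G$ is a Higgs subsheaf with the same rank and determinant as $G$. So
we can assume that $E$ is a system of Hodge bundles.

Take the sequence given by Proposition \ref{periodic}. Applying Lemma \ref{step} $a$
times, we get a saturated Higgs subsheaf $G_a\subset E_a$ of rank $s$ such that
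$c_1(G_a)-p^ac_1(G)$ is effective. Comparing determinants gives
$rA=(p^m-1)p^ac_1(E)$. By Proposition \ref{nonvanishing} the class
$\frac srp^ac_1(E)-c_1(G_a)$ is $\QQ$-effective. Hence so is $s\,c_1(E)-r\,c_1(G)$. \qed

\section{Semipositivity and applications}

\subsection{Direct images of relative canonical sheaves}

\begin{proof}[Proof of Theorem \ref{main}]
The lifting $\tilde f$ is flat over the discrete valuation ring $\cO_{\cY,\eta}$ and has
smooth closed fibre there. So Theorem \ref{general} applies, with $e=1$ and $i=d-j$.

By Grothendieck duality, $Rf_*\omega_{X/Y}[d]$ is dual to the perfect complex
$Rf_*\cO_X$. At points of codimension $1$ the induced map
$$R^jf_*\omega_{X/Y}\to(R^{d-j}f_*\cO_X)^*$$
is therefore surjective with torsion kernel. If $Q$ is a quotient of
$R^jf_*\omega_{X/Y}$, then $Q^*$ agrees in codimension $1$ with a subsheaf $G$ of
$(R^{d-j}f_*\cO_X)/{\rm torsion}$. The line bundle $\det Q$ is $(\det G)^{-1}$ twisted by
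the effective divisor of the torsion of $Q$. So it is $\QQ$-effective.
\end{proof}

\begin{Remark}
The same proof works for a lifting to $R$, provided that $e(d-j)<p-1$ and the
Hodge--de Rham spectral sequence of the generic fibre degenerates. Neither $X$ nor $Y$ is
then required to lift to $W_2(k)$.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{Iitaka}]
In case (1) consider the second projection $\cX\times_\cY\cX\to\cX$, with special fibre
$f':X'\to X$. It is smooth over the generic point of $X$. Dualizing the adjunction map
$Lf^*Rf_*\omega_{X/Y}\to\omega_{X/Y}$ and composing with base change, we get
$$\omega_{X/Y}^{-1}\to\cH^d(Lf^*Rf_*\cO_X)\to R^df'_*\cO_{X'}.$$
At the generic point this is dual to the evaluation map of $H^0(F,\omega_F)$, so it is
non-zero there. By Theorem \ref{general}, $\omega_{X/Y}$ is $\QQ$-effective.

In case (2) let $V$ be the $d$-th relative logarithmic de Rham cohomology of $f$, and let
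$E$ be its associated graded for the Hodge filtration. These sheaves are locally free and
$C^{-1}(E)\simeq V$, by \cite{Il} and \cite[Corollary 4.10 and its proof]{La}. By
\cite[Remark 5.3 and Theorem 5.4]{La} we also have $C^{-1}(f^*E)\simeq f^*V$. So
$f^*E,f^*E$ is a Higgs--de Rham sequence on $X$. The dual of the evaluation map embeds
$\omega_{X/Y}^{-1}$ in $f^*R^df_*\cO_X$, on which the Higgs field vanishes. Now apply
Proposition \ref{nonvanishing} with $A=0$. It even gives a non-zero section of
$\omega_{X/Y}^N$ with $0<N<p^{\,\dim H^d_{dR}(F)}$.

In both cases $\kappa(X)\ge\kappa(Y)$ follows. Assume that $Y$ is of general type, and let
$H$ be very ample on $Y$. Then $aK_X-f^*H$ is effective for some $a>0$. Choose $m$ such
that the image of the $m$-canonical map of $F$ has dimension $\kappa(F)$. Choose $b$ such
that $f_*\omega_X^m\otimes\cO_Y(bH)$ is globally generated. The linear system
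$|mK_X+(b+1)f^*H|$ defines a map whose image has dimension at least $\kappa(F)+\dim Y$,
and it embeds in $|(m+a(b+1))K_X|$.
\end{proof}

\subsection{Nef line bundles}

\begin{proof}[Proof of Corollary \ref{Keel}]
Let $E=L\oplus\cO_X$, with the Higgs field given by the inclusion
$L\to\cO_X\otimes\Omega_X(\log D)$. Its only saturated Higgs subsheaf of rank $1$ is
$\cO_X$. Since $LH^{n-1}\ge0$, it is semistable. If $n\ge2$, Bogomolov's inequality
\cite[Theorem 1.9]{La} gives $-L^2H^{n-2}=\Delta(E)H^{n-2}\ge0$, and equality holds
because $L$ is nef. Theorem \ref{Higgs} with $G=\cO_X$ shows that $L$ is $\QQ$-effective.

Finally, let $L$ be a strictly nef and $\QQ$-effective line bundle on a surface. Then a
power of $L$ is $\cO_X(B)$ for a non-zero effective divisor $B$. So $L^2>0$, and $L$ is
ample by the Nakai--Moishezon criterion.
\end{proof}

\begin{Remark}\label{Hilbert}
Let $X$ be a smooth compact quotient of the bidisc by an irreducible lattice. Then
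$\Omega_X=L\oplus M$, where $L$ is strictly nef and $L^2=0$ (see
\cite[Subsection 2.4]{La}). No positive multiple of $L$ is numerically equivalent to an
effective divisor. So Theorem \ref{Higgs} and Corollary \ref{Keel} fail in characteristic
zero. On the other hand, semistability is an open condition. So for a semistable Higgs
bundle with vanishing discriminant over $\bar\QQ$, the conclusion of Theorem \ref{Higgs}
holds modulo almost every prime.

The assumption $k=\bar\FF_p$ is also needed. Over any larger algebraically closed field we
can take $E=L\oplus L^{-1}$ and $\theta=0$, where $L$ is a non-torsion line bundle of degree
$0$ on an elliptic curve.
\end{Remark}

\subsection{Failure in relative dimension $p$}

We use cyclic covers of the line, of the kind considered by Catanese and Dettweiler
\cite{CD} in characteristic zero.

\begin{proof}[Proof of Theorem \ref{counter}]
Choose $N$ prime to $3p$ with $3p/2<N<3p$. One of the numbers $2p\pm1$ has these
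properties. Consider the family of curves
$$y^N=x(x-1)(x-t)$$
over $W=W(k)$. By the theory of tame admissible covers \cite{ACV}, after a base change to a
Fermat curve $\cB\to\PP^1_W$ of suitable degree prime to $p$, it extends to a semistable
family $g:\cS\to\cB$ with an action of $\mu_N$. We can assume that $\cS$ is smooth over $W$
and that the components of the singular fibres are smooth.

For $0<j<N$ let $V_j$ be the summand of the first relative logarithmic de Rham cohomology
on which $\mu_N$ acts as on $y^{-j}$. It is a bundle of rank $2$. It has degree $0$, as in
characteristic zero its connection has nilpotent residues. The form $x^a\,dx/y^j$ is
regular exactly when $0\le a<3j/N-1$. So $\Fil^1V_j$ has rank $\lfloor3j/N\rfloor$. Hence
$V_1$ is a direct summand of $R^1g_*\cO_\cS$, and $L=\Fil^1V_p$ is a line bundle. In
characteristic zero $V_p$ is a polarized variation of Hodge structure with irreducible
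hypergeometric monodromy (see \cite{DM} and \cite{CD}). So its Kodaira--Spencer map is
non-zero, and Griffiths' curvature formula gives $\deg L>0$.

Now we pass to the special fibre $Y$ of $\cB$ and set $U=V_1|_Y$. The conjugate filtration
gives a generically injective map $\Fr^*U\to V_p|_Y$. Both bundles have rank $2$ and degree
$0$, so this map is an isomorphism. Thus $\Fr^*U$ has a subbundle $L$ of positive degree and
a quotient of negative degree. In particular, the summand $U^*$ of the Hodge bundle of this
family of curves is not nef.

The bundle of symmetric tensors $(\Sym^pU^*)^*\subset U^{\otimes p}$ has degree $0$.
Dualizing $\Fr^*U^*\subset\Sym^pU^*$, we see that it surjects onto $\Fr^*U$, and hence onto
a line bundle of negative degree. The kernel is a subbundle of $U^{\otimes p}$ of positive
degree.

The $p$-fold fibre product of $\cS$ over $\cB$ is \'etale locally toric over $W$. Order the
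components of the singular fibres of $g$ and use the standard triangulation of a cube. This
gives a projective toroidal resolution $\cX$ that is semistable over $\cB$. Let $f:X\to Y$ be
its special fibre. Toric singularities are rational in every characteristic, so the
K\"unneth formula gives
$$R^pf_*\cO_X\simeq(R^1g_*\cO_\cS|_Y)^{\otimes p}.$$
This bundle contains $U^{\otimes p}$ as a direct summand. So its dual $f_*\omega_{X/Y}$ has a
quotient of negative degree.
\end{proof}

\begin{thebibliography}{CEKZ}
\small

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, Twisted bundles and admissible
covers, \emph{Comm. Algebra} 31 (2003).

\bibitem[Bh]{Bh} B. Bhatt, Cohen--Macaulayness of absolute integral closures,
arXiv:2008.08070.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, Integral $p$-adic Hodge theory,
\emph{Publ. Math. IH\'ES} 128 (2018).

\bibitem[BS]{BS} B. Bhatt, P. Scholze, Prisms and prismatic cohomology,
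\emph{Ann. of Math.} 196 (2022).

\bibitem[CEKZ]{CEKZ} P. Cascini, S. Ejiri, J. Koll\'ar, L. Zhang, Subadditivity of Kodaira
dimension does not hold in positive characteristic, arXiv:2003.13206.

\bibitem[CD]{CD} F. Catanese, M. Dettweiler, Answer to a question by Fujita on variation of
Hodge structures, \emph{Adv. Stud. Pure Math.} 74 (2017).

\bibitem[DI]{DI} P. Deligne, L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du
complexe de de Rham, \emph{Invent. Math.} 89 (1987).

\bibitem[DM]{DM} P. Deligne, G. D. Mostow, Monodromy of hypergeometric functions and
non-lattice integral monodromy, \emph{Publ. Math. IH\'ES} 63 (1986).

\bibitem[Ej]{Ej} S. Ejiri, Weak positivity theorem and Frobenius stable canonical rings of
geometric generic fibers, \emph{J. Algebraic Geom.} 26 (2017).

\bibitem[Fu]{Fu} T. Fujita, On K\"ahler fiber spaces over curves,
\emph{J. Math. Soc. Japan} 30 (1978).

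\bibitem[GIK]{IK} W. Goldring, N. Imai, J.-S. Koskivirta, Weights of mod $p$ automorphic
forms and partial Hasse invariants, arXiv:2211.16207.

\bibitem[GK]{GK} W. Goldring, J.-S. Koskivirta, Strata Hasse invariants, Hecke algebras and
Galois representations, \emph{Invent. Math.} 217 (2019).

\bibitem[Gr]{Gr} P. Griffiths, Periods of integrals on algebraic manifolds III,
\emph{Publ. Math. IH\'ES} 38 (1970).

\bibitem[Hu]{Hu} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic
spaces}, Vieweg, 1996.

\bibitem[Il]{Il} L. Illusie, R\'eduction semi-stable et d\'ecomposition de complexes de
de Rham \`a coefficients, \emph{Duke Math. J.} 60 (1990).

\bibitem[Ka]{Ka} Y. Kawamata, Characterization of abelian varieties,
\emph{Compositio Math.} 43 (1981).

\bibitem[Ke]{Ke} S. Keel, Polarized pushouts over finite fields,
\emph{Comm. Algebra} 31 (2003).

\bibitem[LSZ]{LSZ} G. Lan, M. Sheng, K. Zuo, Semistable Higgs bundles, periodic Higgs bundles
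and representations of algebraic fundamental groups, \emph{J. Eur. Math. Soc.} 21 (2019).

\bibitem[LS]{LS} H. Lange, U. Stuhler, Vektorb\"undel auf Kurven und Darstellungen der
algebraischen Fundamentalgruppe, \emph{Math. Z.} 156 (1977).

\bibitem[La]{La} A. Langer, Nearby cycles and semipositivity in positive characteristic,
\emph{J. Eur. Math. Soc.} 24 (2022). We follow the numbering of the arXiv version.

\bibitem[MB]{MB} L. Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes sur
$\PP^1$, \emph{Ast\'erisque} 86 (1981).

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, Nonabelian Hodge theory in characteristic $p$,
\emph{Publ. Math. IH\'ES} 106 (2007).

\bibitem[OA]{OA} OpenAI, Projective Hodge lines and ordinary Iitaka subadditivity, preprint,
2026, github.com/openai/math.

\bibitem[Pa1]{Pa1} Zs. Patakfalvi, Semi-positivity in positive characteristics,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).

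\bibitem[Pa2]{Pa2} Zs. Patakfalvi, On subadditivity of Kodaira dimension in positive
characteristic, arXiv:1308.5371.

\bibitem[Sc1]{Sc1} P. Scholze, $p$-adic Hodge theory for rigid-analytic varieties,
\emph{Forum Math. Pi} 1 (2013).

\bibitem[Sc2]{Sc2} P. Scholze, Perfectoid spaces: a survey, in \emph{Current Developments in
Mathematics 2012}, International Press, 2013.

\bibitem[Sc3]{Sc3} P. Scholze, On torsion in the cohomology of locally symmetric varieties,
\emph{Ann. of Math.} 182 (2015).

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
Princeton University Press, 2020.

\bibitem[SXZ]{SXZ} M. Sheng, H. Xin, K. Zuo, A note on the characteristic $p$ nonabelian Hodge
theory in the geometric case, arXiv:1202.3942.

\end{thebibliography}

\end{document}
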